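\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{Holant problems beyond stability: recurrences and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a fully polynomial-time randomised approximation scheme (FPRAS) for Holant problems with arbitrary log-concave signatures, on arbitrary graphs and with arbitrary edge weights.
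As a consequence, the theorem of Guo, Liao, Lu and Zhang on second-order recurrences holds with no exceptional case, by one algorithm that is polynomial in the signature too.
The corresponding statement for order three is false unless $\mathrm{NP}=\mathrm{RP}$.
We also obtain a dichotomy for counting subgraphs under degree constraints that allow both parities.
The algorithm is a reduction to the recent FPRAS for perfect matchings.
Its analysis rests on a Poincar\'e inequality, proved by repeatedly conditioning two independent samples on their sum.
\end{abstract}

\maketitle

\section{Introduction}

The exact complexity of Boolean Holant problems with symmetric constraints has been known for a decade \cite{CGW16}.
Their approximation complexity is much less understood, even when all weights are non-negative.

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges, possibly with loops and parallel edges.
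Each vertex $v$ of degree $d$ carries a non-negative \emph{signature} $f_v=[f_{v,0},\dots,f_{v,d}]$, and each edge $e$ has a weight $\lambda_e>0$.
For $x\in\{0,1\}^E$, let $k_v(x)$ be the degree of $v$ in the subgraph chosen by $x$.
The partition function is
\begin{equation}\label{eq:Z}
  Z:=\sum_{x\in\{0,1\}^E}w(x),\qquad\text{where}\quad
  w(x):=\prod_{e\in E}\lambda_e^{x_e}\prod_{v\in V}f_{v,k_v(x)} .
\end{equation}
In the problem $\Holant(\mathcal F)$, all edge weights are $1$ and all signatures come from the set $\mathcal F$.
In particular, the instances of $\Holant(f)$ are regular graphs.
An FPRAS outputs a number in $(1\pm\eps)Z$ with probability at least $3/4$, in time polynomial in $1/\eps$ and the input length.
Input numbers are rationals in binary.
A fixed signature may have polynomial-time computable real entries, since we use them only through approximations.

A signature $f=[f_0,\dots,f_d]$ satisfies a \emph{generalised second-order recurrence} if $af_k+bf_{k+1}+cf_{k+2}=0$ for $0\le k\le d-2$ and some real $(a,b,c)\ne(0,0,0)$.
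By locating zeros of partition functions, Guo, Liao, Lu and Zhang \cite{GLLZ} found approximation schemes for all such $f$ outside two families.
They showed that one family is equivalent to counting perfect matchings, for which OpenAI \cite{OAI} has since given an FPRAS (see also \cite{LM26}).
The other family, $f_k=\lambda^k\sin\frac{k\pi}{d}$, was left open.
Our first theorem has no exception.

\begin{theorem}\label{thm:rec}
Let $f$ be a non-negative signature of arity $d\ge3$ satisfying a generalised second-order recurrence.
Then $\Holant(f)$ has an FPRAS.
A single algorithm works for all such $f$, and it runs in polynomial time when $f$ is part of the input.
\end{theorem}

We deduce this from a much more general result.
The \emph{support} of $f$ is the set $\{k: f_k>0\}$.
Call $f$ \emph{log-concave} if its support is a non-empty interval of integers and $f_k^2\ge f_{k-1}f_{k+1}$ for $0<k<d$.

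\begin{theorem}\label{thm:lc}
There is an FPRAS for $Z$ whose input is any graph, any positive edge weights, and any log-concave signature at each vertex.
\end{theorem}

Here are some special cases.
\begin{itemize}
\item Subgraphs of a given graph in which each degree lies in its own prescribed interval. These include all $b$-matchings and $b$-edge covers.
\item Orientations with lower and upper bounds on every out-degree. (Put $[0,1,0]$ in the middle of each edge.)
\item All signatures whose local polynomial $\sum_k\binom dk f_kz^k$ is real-rooted, by Newton's inequalities.
\item Any mixture of signatures satisfying recurrences with $b^2\le4ac$, by Lemma~\ref{lem:nonpos}. For these parameters, this answers a question in \cite[Section~7]{GLLZ}.
\end{itemize}

The closest earlier results are an FPRAS of Chen and Gu \cite{CG24} and a deterministic scheme of He, Li, Qiu and Zhang \cite{HLQZ}, both for log-concave signatures.
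They require $f_0>0$, bounded degrees and bounded weights.
Chen, Chen and Zhang \cite{CCZ26} recently proved degree-free spectral independence bounds, again under the assumption $f_0>0$.
That assumption rules out two-sided degree bounds, as well as the signatures $\lambda^k\sin\frac{k\pi}d$.
Exactly prescribed degrees are treated in \cite{OAI}, and near-regular degree intervals in the complete graph in \cite{AK23}.
Degree constraints on \emph{bipartite} graphs are a form of matroid intersection, for which see \cite{OAI2,CL26}.

Theorems~\ref{thm:rec} and~\ref{thm:lc} both contain perfect matchings as a special case, and we use \cite{OAI} as a black box.
Our algorithms are therefore randomised, whereas those of \cite{GLLZ} are mostly deterministic.

We complement the algorithms with hardness results.
Let $\I$ be the set of $0/1$-valued log-concave signatures, that is, the interval constraints.
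A \emph{parity interval} is a set of the form $\{i,i+2,\dots,i+2j\}$.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS for
\begin{enumerate}
\item $\Holant([0,1,0,0,1])$; or
\item $\Holant(\{f\}\cup\I)$, where $f$ is any non-negative signature whose support is neither empty, nor an interval, nor a parity interval.
\end{enumerate}
\end{theorem}

The signature in (1) satisfies $f_{k+3}=f_k$, so the order two in Theorem~\ref{thm:rec} is optimal.
Every ternary signature satisfies a second-order recurrence, so four is also the least arity at which $\Holant(f)$ can be hard.
(Hard problems of arity four are known in the related eight-vertex model \cite{CLLY}.)
Part (2) and Theorem~\ref{thm:lc} give the following dichotomy.

\begin{corollary}\label{cor:dich}
Assume $\mathrm{NP}\ne\mathrm{RP}$.
Let $\mathcal F$ be a set of $0/1$-valued signatures, each of which allows an even degree and an odd degree.
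Then $\Holant(\mathcal F\cup\I)$ has an FPRAS if and only if $\mathcal F\subseteq\I$.
\end{corollary}

This boundary differs from that of the decision problem.
For instance, the degree set $\{0,2,3\}$ is hard to count approximately in the presence of $\I$, although Cornu\'ejols' algorithm \cite{Cor88} decides feasibility in polynomial time.
We do not classify all parity intervals; see the remark at the end of the paper.

\subsection{Our techniques}

Not every log-concave signature can be expressed by a matching gadget: those of $b$-matchings already fail to be windable for large $b$ \cite{McQ13,HLZ16}.
Our reduction is instead a Markov chain on \emph{degree sequences}.
The weight of a degree sequence is a perfect matching count, so an oracle can evaluate it.
A similar use of an oracle appears in the work of Anari et al.\ on planar matchings \cite{AASV}, and a decomposition by degree sequences appears in \cite{AK23}.

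The main new ingredient is the mixing analysis.
Take two independent samples and condition on their sum.
This step is familiar from \cite{JS89,McQ13,OAI}, and for matchings it leaves independent paths and cycles.
For log-concave signatures it leaves another log-concave instance, which may be just as complicated.
We therefore \emph{repeat} the step, obtaining a localisation scheme in the sense of \cite{CE22}.
Each round costs a factor of $2$ in the variance and retains each edge with probability $1/2$, and these effects cancel.
In the limit only pairs of configurations remain.
Log-concavity forces the degree sequences of such a pair to be at distance at most two, much like the single discrepancy in the coupling of \cite{CG24}.

For Theorem~\ref{thm:hard}(2) we use a first-order phase transition on the complete graph, an idea borrowed from Goldberg and Jerrum \cite{GJ12}.

\section{Perfect matchings and gadgets}

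We use the following result.

\begin{proposition}[{\cite[Theorem~1.1]{OAI}}]\label{prop:PM}
Given a simple graph and rationals $0<\eps<1$ and $0<\delta<1/2$, a randomised algorithm approximates the number of perfect matchings to relative error $\eps$ with probability at least $1-\delta$.
Its running time is polynomial in the input length, $1/\eps$ and $\log(1/\delta)$.
\end{proposition}

Subdividing an edge twice and putting $[0,1,0]$ on both new vertices does not change $Z$, provided the weight goes on one of the two outer edges.
So in Theorem~\ref{thm:lc} we may assume that $G$ is simple.
Write $\bk(x)=(k_v(x))_{v\in V}$, and for $\bk\in\mathbb Z^V$ let
\[
  N(\bk):=\sum_{x:\,\bk(x)=\bk}\ \prod_{e\in E}\lambda_e^{x_e}.
\]

\begin{lemma}\label{lem:oracle}
Whether $N(\bk)>0$ can be decided in polynomial time.
Moreover, $N(\bk)$ can be approximated to relative error $\xi$, with probability at least $1-\xi$, in time polynomial in the input length and $1/\xi$.
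\end{lemma}

\begin{proof}
The reductions are standard.
Assume $0\le k_v\le\deg(v)$ for all $v$, as otherwise $N(\bk)=0$.
Following Tutte \cite{Tut54}, replace each edge $e=uv$ by two vertices $(e,u)$ and $(e,v)$, joined by an edge of weight $\lambda_e$.
For each $v$, add $\deg(v)-k_v$ vertices, each joined to every $(e,v)$ by an edge of weight $1$.
The perfect matchings of this graph have total weight $N(\bk)\prod_v(\deg(v)-k_v)!$.
Edmonds' algorithm decides whether one exists.

All perfect matchings have the same size, so we may scale the weights to be integers.
For an edge $uv$ of weight $W$, take an acyclic digraph of size $O(\log 2W)$ that has exactly $W$ paths from its source to its sink.
Subdivide each arc once.
Split each inner node $z$ into adjacent vertices $z^-$ and $z^+$, and turn each arc $y\to z$ into an edge $y^+z^-$.
Here $u$ serves as the source and $v$ as the sink.
Among the matchings of this gadget that cover all inner vertices, $W$ cover both $u$ and $v$, one covers neither, and there are no others.
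Replacing every edge in this way gives a simple unweighted graph, to which Proposition~\ref{prop:PM} applies.
\end{proof}

A \emph{gadget} is an instance with dangling edges, which we call \emph{legs}.
Summing over its inner edges gives a function of the legs.
We say that $\mathcal F$ \emph{realises} $g$ if some gadget over $\mathcal F$ gives a positive multiple of $g$.
Attaching $[0,1,0]$ to a leg negates it, and attaching $[1,0]$ or $[0,1]$ pins it.

\begin{lemma}\label{lem:gadgets}
The set $\I$ realises the following.
\begin{enumerate}
\item $[1,0,t]$ for every rational $t>0$, and hence every rational edge weight.
\item The even-parity signature $[1,0,1,0,\dots]$ of every arity $r\ge3$, by a gadget of size $O(r)$.
\item The signature $h_j=\Ex[(\sqrt t\,\zeta)^j]$ of every arity, where $t>0$ is rational and $\zeta$ is a standard Gaussian.
\end{enumerate}
\end{lemma}

\begin{proof}
In each gadget, every vertex requires degree exactly one.

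(1) Two vertices joined by $p$ parallel edges, with one leg each, give $[p,0,1]$.
Negating both legs of a similar gadget gives $[1,0,q]$.
The two in series give $[p,0,q]$.

(2) A triangle with one leg at each corner gives $[0,1,0,1]$.
Negating one leg gives $[1,0,1,0]$, and a chain of $r-2$ copies has arity $r$.

(3) Take a complete graph with edge weights $t$ and one negated leg at each vertex.
If $j$ legs are set to $1$, then exactly those $j$ vertices must be matched inside the gadget.
The total weight is $(j-1)!!\,t^{j/2}$ for even $j$ and $0$ for odd $j$.
These are the Gaussian moments.
\end{proof}

\section{Doubling}\label{sec:doubling}

In this section $\mu$ is an arbitrary probability distribution on $\{0,1\}^E$, and $m=|E|\ge1$.
For $D\subseteq E$, we write $x\oplus D$ for $x$ with the coordinates in $D$ flipped.

We define a random sequence $(\nu_t,D_t)_{t\ge0}$, starting from $\nu_0=\mu$ and $D_0=E$.
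Given $\nu_t$, draw $X$ and $Y$ independently from $\nu_t$.
Let $D_{t+1}=\{e:X_e\ne Y_e\}$, and let $\nu_{t+1}$ be the conditional law of $X$ given $X+Y\in\{0,1,2\}^E$.
Thus
\begin{equation}\label{eq:step}
  \nu_{t+1}(x)\propto\nu_t(x)\,\nu_t(x\oplus D_{t+1})
\end{equation}
for those $x$ that agree with $X$ outside $D_{t+1}$, and $\nu_{t+1}(x)=0$ otherwise.
So $\nu_t$ is supported on a subcube whose free coordinates are $D_t$, and $D_{t+1}\subseteq D_t$.
For $t\ge1$, the distribution $\nu_t$ is invariant under $x\mapsto x\oplus D_t$.
We write $\Ex_t$ for expectation conditional on the first $t$ rounds.

Call a pair $\{x,y\}$ of distinct points \emph{rigid} if, for some $t\ge1$ and some outcome of positive probability, $y=x\oplus D_t$ and $x,y$ are the only maximisers of $\nu_t$.

\begin{theorem}\label{thm:doubling}
There is a symmetric function $Q(x,y)\ge0$, supported on rigid pairs, such that $\sum_yQ(x,y)\le m\,\mu(x)$ for every $x$, and
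\[
  \Var_\mu(g)\le\sum_{\{x,y\}}Q(x,y)\,(g(x)-g(y))^2
  \qquad\text{for every }g:\{0,1\}^E\to\mathbb R .
\]
\end{theorem}

The proof needs three estimates.
For distinct $e,e'\in E$, let $p_t=\nu_t(x_e=x_{e'})$ and
\[
  \varphi_t(e,e'):=\one\{e,e'\in D_t\}\sqrt{p_t(1-p_t)},\qquad
  \Phi_t:=\sum_{\{e,e'\}}\varphi_t(e,e').
\]

\begin{lemma}\label{lem:three}
For all $t\ge1$, $e\in E$, $x\in\{0,1\}^E$ and $g$,
\begin{align}
  \Var_\mu(g)&\le2^t\,\Ex\Var_{\nu_t}(g),\label{eq:var}\\
  \Ex\big[\one\{e\in D_t\}\,\nu_t(x)\big]&\le2^{1-t}\mu(x),\label{eq:load}\\
  \Ex\,\Phi_t&\le m^24^{-t}.\label{eq:pot}
\end{align}
\end{lemma}

\begin{proof}
Given $X+Y$, both $X$ and $Y$ have law $\nu_{t+1}$.
Let $\bar g$ be the mean of $g$ under $\nu_{t+1}$.
Then
\[
  \Var_{\nu_t}(g)=\tfrac12\,\Ex_t(g(X)-g(Y))^2
  \le\Ex_t\big[(g(X)-\bar g)^2+(g(Y)-\bar g)^2\big]
  =2\,\Ex_t\Var_{\nu_{t+1}}(g).
\]
Iterating gives \eqref{eq:var}.

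Since $D_{t+1}$ is determined by $X+Y$,
\[
  \Ex_t\big[\one\{e\in D_{t+1}\}\,\nu_{t+1}(x)\big]
  =\Pr[X=x,\ Y_e\ne x_e]=\nu_t(x)\,\nu_t(y_e\ne x_e).
\]
For $t=0$ this is at most $\mu(x)$.
For $t\ge1$ it equals $\frac12\one\{e\in D_t\}\nu_t(x)$, by flip invariance.
This gives \eqref{eq:load}.

Now let $t\ge1$ and $e,e'\in D_t$.
By flip invariance, the values $00$ and $11$ of $(x_e,x_{e'})$ each have probability $p_t/2$ under $\nu_t$, and $01$ and $10$ each have probability $(1-p_t)/2$.
Both edges lie in $D_{t+1}$ exactly when $X$ and $Y$ are opposite on both.
Hence
\[
  \Ex_t\big[\one\{e,e'\in D_{t+1}\}\,p_{t+1}\big]=\frac{p_t^2}2,\qquad
  \Ex_t\big[\one\{e,e'\in D_{t+1}\}\,(1-p_{t+1})\big]=\frac{(1-p_t)^2}2 .
\]
By the Cauchy--Schwarz inequality and $\varphi_t\le1/2$,
\[
  \Ex_t\,\varphi_{t+1}(e,e')\le\frac{p_t(1-p_t)}2=\frac{\varphi_t(e,e')^2}2\le\frac{\varphi_t(e,e')}4 .
\]
If $e$ or $e'$ is outside $D_t$, then $\varphi_t(e,e')=\varphi_{t+1}(e,e')=0$.
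Starting from $\varphi_1\le1/2$ and summing over pairs gives \eqref{eq:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Fix $t\ge1$.
If $D_t\ne\emptyset$, choose $e_0\in D_t$.
Let $z$ be the point of the subcube with $z_{e_0}=0$ in which, for every other $e\in D_t$, $z_e$ is a most likely value of $x_e+x_{e_0}\bmod2$ under $\nu_t$.
Let $z'=z\oplus D_t$.
Any other point of the subcube takes the other value for some $e$.
Since $\min\{p,1-p\}\le\sqrt{p(1-p)}$, the mass of $\nu_t$ outside $\{z,z'\}$ is at most $\Phi_t$.

Let $\mathcal G$ be the event that $D_t\ne\emptyset$ and $\Phi_t<1/3$.
On $\mathcal G$ we have $1/3<\nu_t(z)=\nu_t(z')\le1/2$, and every other point has mass less than $1/3$.
So $\{z,z'\}$ is rigid.
With $\omega=\max g-\min g$, we claim that
\begin{equation}\label{eq:twopoint}
  \Var_{\nu_t}(g)\le\tfrac12\,\one\{\mathcal G\}\,\nu_t(z)\,(g(z)-g(z'))^2+\omega^2\Phi_t .
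\end{equation}
On $\mathcal G$, this follows from $\Var_\nu(g)=\sum_{\{x,y\}}\nu(x)\nu(y)(g(x)-g(y))^2$.
If $D_t=\emptyset$, the variance is $0$.
If $\Phi_t\ge1/3$, the variance is at most $\omega^2/4\le\omega^2\Phi_t$.

Define the symmetric function
\[
  Q_t(x,y):=2^{t-1}\,\Ex\big[\one\{\mathcal G\text{ holds and }\{z,z'\}=\{x,y\}\}\,\nu_t(x)\big].
\]
It is supported on rigid pairs.
Since $D_t\ne\emptyset$ on $\mathcal G$, inequality \eqref{eq:load} gives
\[
  \sum_yQ_t(x,y)\le2^{t-1}\sum_{e\in E}\Ex\big[\one\{e\in D_t\}\nu_t(x)\big]\le m\,\mu(x).
\]
Combining \eqref{eq:var}, \eqref{eq:twopoint} and \eqref{eq:pot},
\[
  \Var_\mu(g)\le\sum_{\{x,y\}}Q_t(x,y)(g(x)-g(y))^2+\omega^2m^22^{-t}.
\]
The functions $Q_t$ do not depend on $g$, and they form a bounded sequence in a finite-dimensional space.
Any limit point has the required properties.
\end{proof}

\section{Log-concave signatures}

Fix an instance of Theorem~\ref{thm:lc} on a simple graph, with $Z>0$ and $m\ge1$, and let $\mu=w/Z$.
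Under $\mu$, the degree sequence has law
\[
  \pi(\bk)=\frac1Z\,N(\bk)\prod_{v\in V}f_{v,k_v}.
\]

\subsection{Rigid pairs}

\begin{lemma}\label{lem:closed}
Let $t\ge1$, and let $d_v$ be the degree of $v$ in $(V,D_t)$.
On its subcube, $\nu_t(x)$ is proportional to $\prod_vh_{v,j_v(x)}$, where $j_v(x)$ counts the edges of $D_t$ at $v$ that are chosen by $x$.
Each $h_v=[h_{v,0},\dots,h_{v,d_v}]$ is log-concave and satisfies $h_{v,j}=h_{v,d_v-j}$.
\end{lemma}

\begin{proof}
We use induction on $t$.
Suppose that $\nu_{t-1}$ is given on $(V,D_{t-1})$ by edge weights and log-concave signatures $g_v$, as $\nu_0$ is.
Let $c_v$ be the number of edges of $D_{t-1}\setminus D_t$ at $v$ that are fixed to $1$.
In \eqref{eq:step}, each edge of $D_t$ is chosen by exactly one of $x$ and $x\oplus D_t$, so the edge weights contribute a constant.
The vertex $v$ contributes
\[
  h_{v,j}=g_{v,\,c_v+j}\;g_{v,\,c_v+d_v-j}.
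\]
This sequence is palindromic and not identically zero.
It is log-concave, being a pointwise product of two log-concave sequences.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $\{x,y\}$ is rigid, then $\|\bk(x)-\bk(y)\|_1\in\{0,2\}$.
\end{lemma}

\begin{proof}
Let $x$ and $y=x\oplus D_t$ be the only maximisers of $\nu_t$.
Colour an edge of $D_t$ red if $x$ chooses it, and blue otherwise.
At a vertex $v$ there are $j_v=j_v(x)$ red edges and $d_v-j_v$ blue edges.
Pair red edges with blue edges at $v$ for as long as possible.
This leaves $|k_v(x)-k_v(y)|$ unpaired edge ends at $v$, all of the majority colour.
The pairings split $D_t$ into closed trails and exactly $\frac12\|\bk(x)-\bk(y)\|_1$ open trails.

Suppose there are at least two open trails, and let $T$ be one of them.
Then $x\oplus T\notin\{x,y\}$.
Flipping a pair of edges at $v$ leaves $j_v$ unchanged, while flipping an unpaired end moves $j_v$ one step towards $d_v-j_v$.
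So $j_v(x\oplus T)$ lies between $j_v$ and $d_v-j_v$.
By Lemma~\ref{lem:closed}, $h_v$ is log-concave and has the same positive value at these two points.
It is therefore at least as large between them.
Hence $\nu_t(x\oplus T)\ge\nu_t(x)$, and we have a third maximiser, a contradiction.
\end{proof}

\subsection{A chain on degree sequences}

Consider the following chain on the support of $\pi$.
With probability $1/2$, stay at the current state $\bk$.
Otherwise choose $u,v\in V$ and two signs independently and uniformly, and propose $\bk'=\bk\pm\mathbf e_u\pm\mathbf e_v$.
Accept with probability $\min\{1,\pi(\bk')/\pi(\bk)\}$.
The proposal is symmetric, so the chain is reversible with respect to $\pi$.

\begin{lemma}\label{lem:gap}
The spectral gap of this chain is at least $1/(8n^2m)$.
\end{lemma}

\begin{proof}
Let $F$ be a function of the degree sequence, and apply Theorem~\ref{thm:doubling} to $g(x)=F(\bk(x))$.
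For $\bk\ne\bk'$, the sum of $Q(x,y)$ over $\bk(x)=\bk$ and $\bk(y)=\bk'$ is at most $m\pi(\bk)$.
By symmetry it is also at most $m\pi(\bk')$.
By Lemma~\ref{lem:rigid}, it vanishes unless $\|\bk-\bk'\|_1=2$.
Thus
\[
  \Var_\pi(F)\le m\sum_{\{\bk,\bk'\}:\,\|\bk-\bk'\|_1=2}\min\{\pi(\bk),\pi(\bk')\}\,(F(\bk)-F(\bk'))^2 .
\]
From $\bk$, each such $\bk'$ is proposed with probability at least $1/(8n^2)$.
So the sum is at most $8n^2$ times the Dirichlet form of the chain.
\end{proof}

\begin{lemma}\label{lem:sample}
One can decide in polynomial time whether $Z>0$.
If so, one can sample from $\pi$ within total variation distance $\eta$ in time polynomial in the input length $\ell$ and $1/\eta$.
\end{lemma}

\begin{proof}
We have $Z>0$ exactly when some subgraph has all its degrees in the supports of the signatures.
These supports are intervals, so such a subgraph can be found in polynomial time if it exists \cite{Gab83}.
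Start the chain at its degree sequence $\bk_0$, which satisfies $\pi(\bk_0)\ge2^{-O(\ell)}$.
The chain is lazy and reversible.
By Lemma~\ref{lem:gap}, it is within distance $\eta/2$ of $\pi$ after $\tau=O(n^2m(\ell+\log(1/\eta)))$ steps.

To simulate a step, we use Lemma~\ref{lem:oracle}.
Proposals of weight zero are recognised exactly and rejected.
For any other proposal, we compute the acceptance probability from fresh estimates of $N(\bk)$ and $N(\bk')$, to accuracy $\xi$.
The simulated step can then be coupled with the exact one so that they differ with probability $O(\xi)$.
It suffices to take $\xi$ to be a small constant multiple of $\eta/\tau$.
\end{proof}

\section{Second-order recurrences}

Let $f\ne0$ be a non-negative signature of arity $d\ge3$ that satisfies the recurrence with parameters $(a,b,c)$.
As in \cite{GLLZ}, we divide the analysis by the sign of the discriminant.

\subsection{The case $b^2-4ac>0$}

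We view a signature as a symmetric tensor, so that $(p,q)^{\otimes d}$ has entries $p^{d-k}q^k$.
If $T$ is an orthogonal $2\times2$ matrix, then replacing $f$ by $f\cdot T^{\otimes d}$ at every vertex does not change the partition function \cite{Val08,CLX11}.
The next lemma is a form of the high-temperature expansion used in \cite{JS93}.

\begin{lemma}\label{lem:pos}
If $b^2-4ac>0$, there are reals $C\ne0$, $\lambda>0$ and $\rho\in[-1,1]$ such that, on every $d$-regular graph, the partition function of $f$ is
\begin{equation}\label{eq:parity}
  C^n\sum_{x\in\{0,1\}^E}\lambda^{|x|}\prod_{v\in V}\big(1+(-1)^{k_v(x)}\rho\big).
\end{equation}
\end{lemma}

\begin{proof}
The form $ap^2+bpq+cq^2$ vanishes at two linearly independent real unit vectors $u$ and $u'$.
Both $u^{\otimes d}$ and $u'^{\otimes d}$ satisfy the recurrence.
The $d-1$ equations of the recurrence are linearly independent, so its solution space has dimension two.
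Hence $f=\alpha u^{\otimes d}+\alpha'u'^{\otimes d}$ with $\alpha,\alpha'$ real.
We may assume $|\alpha|\ge|\alpha'|$, so $\alpha\ne0$.

The vectors $u+u'$ and $u-u'$ are orthogonal.
Let $T$ have their normalisations as its columns.
Then $uT=(\cos\theta,\sin\theta)$ and $u'T=(\cos\theta,-\sin\theta)$ for some $0<\theta<\pi/2$.
With $\rho=\alpha'/\alpha$, the $k$th entry of $f\cdot T^{\otimes d}$ is
\[
  \alpha\cos^d\theta\cdot\tan^k\theta\cdot(1+(-1)^k\rho).
\]
Since $\sum_vk_v(x)=2|x|$, we obtain \eqref{eq:parity} with $C=\alpha\cos^d\theta$ and $\lambda=\tan^2\theta$.
\end{proof}

\subsection{The case $b^2-4ac\le0$}

This case contains the signatures $\lambda^k\sin\frac{k\pi}d$.

\begin{lemma}\label{lem:nonpos}
If $b^2-4ac\le0$, then $f$ is log-concave.
\end{lemma}

\begin{proof}
If $ac=0$, then $b=0$.
The support of $f$ then lies in $\{0,1\}$ or in $\{d-1,d\}$, and the claim is clear.
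Otherwise $ac>0$.
For $0<k<d$,
\[
  f_k^2-f_{k-1}f_{k+1}=f_k^2+\frac bc\,f_{k-1}f_k+\frac ac\,f_{k-1}^2\ge0,
\]
because this quadratic form has non-positive discriminant.
If $f_k=0$ for some $0<k<d$, then $af_{k-1}+cf_{k+1}=0$, which forces $f_{k-1}=f_{k+1}=0$.
Running the recurrence in both directions would give $f=0$.
So the support is an interval.
\end{proof}

\section{Hard cases}

\subsection{A third-order recurrence}

\begin{lemma}\label{lem:order3}
Approximating $\Holant([0,1,0,0,1])$ within a factor of $2$ is NP-hard.
\end{lemma}

\begin{proof}
Let $f=[0,1,0,0,1]$, and write binary signatures as matrices.
A loop on $f$ gives $M=\mat0111$.
Joining two legs of $f$ through $M$ gives $[2f_{k+1}+f_{k+2}]_{0\le k\le2}=[2,0,1]$, that is, $W=\mat2001$.

Let $H$ be a cubic graph with $n$ vertices and independence number $\alpha$.
Computing $\alpha$ is NP-hard \cite[GT20]{GJ79}.
Put $f$ on each vertex of $H$, which leaves one spare leg there.
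Replace each edge of $H$ by
\[
  W^nMW^n=\mat0{2^n}{2^n}1 .
\]
Pair up the spare legs, and join each pair by
\[
  MW^rM=2^r\mat0001+\mat1111,\qquad r=6n^2 .
\]
Expand the product of these $n/2$ sums.
In the leading term, all spare legs equal $1$, so each vertex acts as $[1,0,0,1]$.
The vertices with value $0$ must then form an independent set $S$, and the term equals $2^{rn/2}\sum_S2^{3n|S|}$.
The other terms total at most
\[
  2^{n/2}\cdot2^{r(n/2-1)}\cdot2^{4n}\cdot2^{3n^2/2}\le2^{rn/2}.
\]
Hence $2^{3n\alpha}\le2^{-rn/2}Z\le2^{3n\alpha+n+1}$, and an approximation within a factor of $2$ determines $\alpha$.
\end{proof}

\subsection{Supports with gaps}

Say that $\mathcal F$ \emph{approximates equality} if, for every $\eta>0$, it realises a ternary signature that is entrywise within $\eta$ of $[1,0,0,1]$.

\begin{lemma}\label{lem:maxcut}
If $\mathcal F\supseteq\I$ approximates equality, then $\Holant(\mathcal F)$ has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
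\end{lemma}

\begin{proof}
Fix a rational $0<\beta<1$.
By Lemma~\ref{lem:gadgets}, $\I$ realises the unary signature $[\beta,1]$ (attach $[1,1]$ to $[\beta,0,1]$).
Attaching this to $[1,0,1,0]$ gives $[\beta,1,\beta]$.
Let $g$ be a realisable signature within $\eta=\beta^3/10$ of $[1,0,0,1]$.

Given a cubic graph $H$ with $n$ vertices and $m$ edges, put $g$ on the vertices and $[\beta,1,\beta]$ on the edges.
Let $Z$ be the resulting partition function.
Let $Z'$ be its value when $g$ is replaced by $[1,0,0,1]$.
If $c^*$ is the size of a maximum cut of $H$, then $\beta^{m-c^*}\le Z'\le2^n\beta^{m-c^*}$.

The weight of the rest of the instance, as a function of the three legs of one vertex, varies by a factor of at most $\beta^{-3}$.
So replacing $[1,0,0,1]$ by $g$ at one vertex multiplies the partition function by a factor between $1-\eta$ and $1+\eta+6\eta\beta^{-3}$.
Doing this one vertex at a time gives
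\[
  2^{-n}\beta^{m-c^*}\le Z\le4^n\beta^{m-c^*}.
\]
An FPRAS would thus estimate $c^*\ge3n/4$ to additive error $O(n/\log(1/\beta))$.
For a small enough constant $\beta$ this is NP-hard, since approximating the maximum cut of a cubic graph within some fixed ratio greater than $1$ is NP-hard \cite{BK99}.
\end{proof}

\begin{lemma}\label{lem:meanfield}
If $b,c>0$, then $\{[1,0,b,c]\}\cup\I$ approximates equality.
\end{lemma}

\begin{proof}
Let $P(s)=1+3bs^2+cs^3$.
Take the signature of Lemma~\ref{lem:gadgets}(3) with arity $3N+3$ and $t=1/(2\gamma N)$.
Attach $N$ copies of $[1,0,b,c]$ to $3N$ of its legs.
The resulting ternary signature has entries $\Ex[(\sqrt t\zeta)^jP(\sqrt t\zeta)^N]$.
Up to a positive factor, these are
\[
  I_j=\int_{-\infty}^\infty s^jP(s)^Ne^{-\gamma Ns^2}\,ds,\qquad 0\le j\le3 .
\]
We shall choose $\gamma$ so that two separate regions contribute to $I_0$.

For $s>0$ let $\psi(s)=s^{-2}\log P(s)$.
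Then $\psi(s)=3b+cs+O(s^2)$ near $0$, and $\psi(s)\to0$ as $s\to\infty$.
So $\psi^*=\sup\psi$ is finite and greater than $3b$.
Fix $3b<\gamma_0<\gamma_1<\psi^*$.
Choose $0<\delta<R$ such that
\[
  1\le P(s)\le e^{\gamma_0s^2}\ \text{ for }|s|\le\delta,\qquad
  |P(s)|\le e^{\gamma_0s^2}\ \text{ for }|s|\ge R .
\]
For $\gamma\in[\gamma_1,\psi^*+1]$, put
\[
  A=\int_{-\delta}^{\delta}P(s)^Ne^{-\gamma Ns^2}ds,\qquad
  B=\int_\delta^RP(s)^Ne^{-\gamma Ns^2}ds .
\]
The following estimates hold uniformly in such $\gamma$ as $N\to\infty$.
\begin{itemize}
\item We have $A=\Theta(N^{-1/2})$, and the region $|s|\le\delta$ contributes $O(1/N)$ to $I_j$ for $j\ge1$.
\item The region $|s|\ge R$ contributes an exponentially small amount to each $I_j$.
\item On $[\delta,R]$, the ratio $|P(-s)|/P(s)$ is at most a constant less than $1$. So the region $[-R,-\delta]$ contributes $o(B)$ to each $I_j$.
\end{itemize}
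At $\gamma=\psi^*+1$, the quantity $B$ is exponentially small.
At $\gamma=\gamma_1$ it is exponentially large, since $\psi>\gamma_1$ on some subinterval of $(\delta,R)$.
Fix $0<\kappa<1$.
By continuity, for every large $N$ we can choose $\gamma$ with $B=\kappa A$.
For this choice and $N$ large enough,
\[
  I_0\ge A,\qquad \tfrac12\delta^j\kappa A\le I_j\le2R^j\kappa A\quad(1\le j\le3).
\]

Now attach $[1,0,L]$ to each of the three legs, where $L=(I_0/I_3)^{1/3}$, and divide by $I_0$.
The result is
\[
  \Big[1,\ \frac{I_1}{I_0^{2/3}I_3^{1/3}},\ \frac{I_2}{I_0^{1/3}I_3^{2/3}},\ 1\Big]
  =\big[1,\ O(\kappa^{2/3}),\ O(\kappa^{1/3}),\ 1\big],
\]
with constants that depend only on $\delta$ and $R$.
Take $\kappa$ small.
Finally, replace $t$ and $L$ by close enough rationals, so that Lemma~\ref{lem:gadgets} applies.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
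The case $m=0$ is trivial, and Lemma~\ref{lem:sample} detects the case $Z=0$.
Otherwise we use self-reduction \cite{JVV86} on the degrees.
List the vertices as $v_1,\dots,v_n$, and let $Z_0=Z$.

In round $i$, draw polynomially many degree sequences of the current instance by Lemma~\ref{lem:sample}.
Let $k_{v_i}$ be the most frequent degree of $v_i$ among them.
There are at most $m+1$ possible degrees, so with high probability the true probability $p_i$ of this one is at least $1/(2m+2)$.
A fresh batch of polynomially many samples then estimates $p_i$ to relative error $\eps/(8n)$.
Next, set all entries of $f_{v_i}$ other than the $k_{v_i}$th to zero.
The new instance is still log-concave, and its partition function is $Z_i=p_iZ_{i-1}$.

After $n$ rounds we have $Z_n=N(\bk)\prod_vf_{v,k_v}$, which Lemma~\ref{lem:oracle} estimates to relative error $\eps/8$.
We output the resulting estimate of $Z=Z_n/\prod_ip_i$.
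Batches of polynomial size, sampled to inverse polynomial accuracy, keep the total failure probability below $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We may assume $f\ne0$.
Find $(a,b,c)$ by linear algebra.
If $b^2-4ac\le0$, apply Lemma~\ref{lem:nonpos} and Theorem~\ref{thm:lc}.

Otherwise apply Lemma~\ref{lem:pos}.
The partition function and the sum in \eqref{eq:parity} are both non-negative, so we may replace $C$ by $|C|$.
For rational $f$, the numbers $|C|$, $\lambda$ and $1\pm\rho$ are algebraic of bounded degree and have descriptions of polynomial size.
In polynomial time we can test them for zero and approximate them to any inverse polynomial relative error.
All terms of the sum are non-negative, so rounding these numbers to relative error $\eps/(10(m+n))$ changes the result by a factor within $1\pm\eps/3$.

The sum in \eqref{eq:parity} has edge weight $\lambda$ and signature $[1+\rho,1-\rho,1+\rho,\dots]$.
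This signature is obtained by attaching $[1+\rho,1-\rho]$ to one leg of the even-parity signature of arity $d+1$.
Every non-zero unary signature is log-concave.
So by Lemma~\ref{lem:gadgets}(2), the sum is a log-concave instance of polynomial size, and Theorem~\ref{thm:lc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} and Corollary~\ref{cor:dich}]
Part (1) is Lemma~\ref{lem:order3}.
For part (2), by Lemma~\ref{lem:maxcut} it suffices to show that $\{f\}\cup\I$ approximates equality.
Pinning legs realises any block of consecutive entries of $f$.
Consider the differences between successive elements of the support.

Suppose some difference is $r\ge3$.
Then we realise $[f_k,0,\dots,0,f_{k+r}]$ with both ends positive.
Attaching $[1,1]$ to $r-3$ legs gives $[f_k,0,0,f_{k+r}]$.
A rational edge weight on one leg brings a multiple of this arbitrarily close to $[1,0,0,1]$.

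Otherwise all differences are $1$ or $2$, and both values occur by the hypothesis on $f$.
Some difference $2$ is then adjacent to a difference $1$.
After negating all legs if necessary, we realise $[1,0,b,c]$ with $b,c>0$, and Lemma~\ref{lem:meanfield} applies.

For the corollary, note that a support containing both parities is not a parity interval.
So each member of $\mathcal F$ either belongs to $\I$ or falls under part (2).
\end{proof}

\begin{remark}
One would like to drop the assumption on parities from Corollary~\ref{cor:dich}.
By Theorems~\ref{thm:lc} and~\ref{thm:hard}, parity intervals are the only $0/1$-valued signatures that remain.
Some of them are realised by $\I$ and are therefore tractable, such as the full parity constraints and the sets $\{i,i+2\}$ (a loop on the constraint $\{i+2\}$).
We conjecture that all of them admit an FPRAS, but we have not proved this.
Theorem~\ref{thm:doubling} still applies to them, but Lemma~\ref{lem:rigid} fails.
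On a cycle with $[1,0,1]$ at every vertex, the only two configurations differ in every degree.
\end{remark}

\end{document}
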